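\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Topt}{\mathcal{T}}
\newcommand{\Tst}{\mathcal{T}_{\mathrm{st}}}

\begin{document}

\title[Optimal cooling with a given kinetic energy]{Optimal cooling of a heated fluid stirred with a given kinetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a fluid that fills a convex container with a cold wall, is heated
uniformly, and is stirred by an incompressible flow of root-mean-square speed
$\Pe$. We show that as $\Pe\to\infty$ the lowest sustainable mean temperature
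is asymptotic to $\frac{\pi}{\sqrt3}(\fint d^{2/3})^{3/2}\,\Pe^{-1}$, where
$d$ is the distance to the wall. This proves, with an explicit constant, a law
predicted by Marcotte, Doering, Thiffeault and Young and stated as a conjecture
by Tobasco. The result holds in every dimension $n\ge2$ and extends to $L^q$
budgets with $1<q<\infty$. The flows that achieve it are periodic in time. They
combine convection rolls with a wall layer in which the wavenumber changes with
position, built by a device similar to one that Bella and Kohn used for wrinkled sheets. The
change of wavenumber has a price: in a disk it forces a correction of order at
least $\Pe^{-3/2}$, and steady planar flows cannot reach the optimal constant.
We also prove the conjectured lower bound of order $\Pe^{-1}$ for general
sources with positive mean.
\end{abstract}

\maketitle

\section{Introduction}

A fluid in a container with a cold wall is heated at unit rate. We may stir it,
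with a root-mean-square speed given by a large number $\Pe$ (the P\'eclet
number). How low can we keep its mean temperature? A simple picture suggests the
answer. If a parcel of fluid leaves the wall cold, its temperature afterwards is
the time elapsed since it left. It needs a time of order $1/\Pe$ to visit the
interior and return. So the mean temperature ought to be of order $1/\Pe$.

This picture omits two things. First, the budget limits the speed only on
average. Thin fast jets are allowed, and it is not obvious that they cannot do
better. Second, a parcel is cooled only by diffusion, in a very thin layer at the
wall. The hot and cold streams should be wide in the interior, where they must
not exchange heat, and narrow at the wall, where they must turn around. Their
number therefore has to change with the distance to the wall.

The problem was posed for a disk by Marcotte, Doering, Thiffeault and
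Young~\cite{MDTY}. It is equivalent to minimizing the mean exit time of a
diffusing particle (see also~\cite{INRZ}). Using matched asymptotics, they found
steady convection rolls with mean temperature of order $1/\Pe$. Iyer and
Van~\cite{IV} studied a layer under various $L^q$ and Sobolev budgets, and for the
kinetic energy they proved an upper bound $\Pe^{-1+o(1)}$. Tobasco~\cite{T}
allowed time-dependent flows and general sources in a disk, and proved that the
optimal value lies between $c/\Pe^{2}$ and $C/\Pe$. He stated the asymptotic law
\begin{equation}\label{conj}
 \text{optimal value}=\frac{\text{const}}{\Pe}+o\Bigl(\frac1{\Pe}\Bigr)
\end{equation}
as an open problem, and singled out the lower bound as the main difficulty.
Bounds for this problem were recently revisited by Bl\"oss Braga and
Fantuzzi~\cite{BF}. We know of no earlier lower bound of order $1/\Pe$ under a
kinetic energy budget. Related design problems concern transport between two
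walls~\cite{HCC,DT,K} and between balanced sources and sinks~\cite{SFT}.

We prove~\eqref{conj} for uniform heating in every convex domain, and we compute
the constant. For general sources we prove the missing lower bound of order
$1/\Pe$.

Our approach has a parallel in elasticity. Bella and Kohn~\cite{BK} studied
the radial wrinkles of a thin disk bonded to a sphere. By optimizing the pattern
while ignoring the cost of changing it, they obtained an effective functional,
and they wrote the rest of the energy as a sum of nonnegative terms. They bounded
this excess from below by weighing the cost of a wrong wavenumber against the
cost of changing the wavenumber. For the upper bound they let a smooth mask slide
over a sparse set of frequencies, following the locally preferred wavenumber, in
such a way that the beats between active modes are harmless.

We take three similar steps, with convection rolls in place of wrinkles and
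the heat flux in place of the excess length; our lower bound on the excess
adapts theirs. Two further ingredients are needed.
Our effective problem is not pointwise, because a parcel remembers how long it
has been away from the wall. It can nevertheless be solved exactly. Also, the
rolls and the masked wall layer must act at alternating times. This is not an
artifact of the proof: steady planar flows do strictly worse, as was suspected
in~\cite{MDTY}.

Section~\ref{sec:model} describes the model and the effective problem, and states
the results. Section~\ref{sec:lb} proves the lower bounds. It relies on
Proposition~\ref{prop}, which solves the effective problem and is proved in
Section~\ref{sec:prop}. Section~\ref{sec:ub} constructs the flows that give the
upper bounds.

\section{The model and the main results}\label{sec:model}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and convex, and let
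$d(x):=\operatorname{dist}(x,\partial\Omega)$. A velocity field $u(x,t)$ is
\emph{admissible} if it is bounded on bounded time intervals and
$\int_\Omega u\cdot\nabla\phi=0$ for all $\phi\in H^1(\Omega)$ and almost every
$t$. Thus $u$ is divergence free and tangent to the wall. (Boundedness only
serves to justify computations; no constant depends on it.) The temperature is
the weak solution of
\begin{equation}\label{eqT}
 \partial_tT+u\cdot\nabla T=\Delta T+f\ \text{ in }\Omega,\qquad
 T=0\ \text{ on }\partial\Omega,\qquad T(\cdot,0)=0 .
\end{equation}
Except in Theorem~\ref{thm:source} we take $f=1$. We write
\[
 \av{\phi}_\tau:=\fint_0^\tau\!\fint_\Omega\phi\ud x\ud t,\qquad
 \av{\phi}:=\limsup_{\tau\to\infty}\av{\phi}_\tau .
\]
For $f=1$ the energy identity gives $\av{T}=\av{|\nabla T|^2}$, so the objectives
of~\cite{MDTY} and~\cite{T} agree. We fix $q\in(1,\infty)$ and define
\[
 \Topt(\Pe):=\inf\bigl\{\av{T}:\ u\text{ admissible},\ \av{|u|^q}\le\Pe^q\bigr\}.
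\]
The same infimum over steady flows is denoted by $\Tst(\Pe)$. The kinetic energy
budget is the case $q=2$.

It is convenient to rescale. For $\kappa>0$ the functions
$\theta(x,t):=\kappa^{-1}T(x,\kappa t)$ and $v(x,t):=\kappa u(x,\kappa t)$ satisfy
\begin{equation}\label{eq}
 \partial_t\theta+v\cdot\nabla\theta=\kappa\Delta\theta+1 .
\end{equation}
We will take $\kappa$ of order $1/\Pe$. We measure the cost of stirring by $L$,
whose Legendre transform is $H$:
\[
 L(w):=\frac{|w|^q}{q-1},\qquad H(\xi):=\Bigl(\frac{|\xi|}{q'}\Bigr)^{q'},
 \qquad q':=\frac q{q-1}.
\]
If $\xi=L'(w)$, then $w=H'(\xi)$ and $H(\xi)=|w|^q$.

The following heuristic explains the result; the proofs do not rely on it. Set
$\kappa=0$, and suppose that a parcel is cooled at no cost whenever it touches
the wall. Consider a parcel that makes an excursion of duration $\tau$ along a
normal to the wall, at depth $z(t)$. It contributes $\tau^2/2$ to the time
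integral of the temperature, and $\int L(\dot z)$ to the cost of stirring.
Incompressibility requires the parcels to fill $\Omega$ uniformly. As in
Brenier's theory of generalized flows~\cite{B}, we enforce this with a pressure
$p$. This leads to the \emph{effective functional}
\[
 F_0(z):=\frac{\tau^2}2+\int_0^\tau\bigl(L(\dot z)-p(z)\bigr)\ud t,
 \qquad z(0)=z(\tau)=0 .
\]
We look for a pressure such that $\min F_0=0$, with minimizers of every depth.
It turns out to be
\begin{equation}\label{pressure}
 p(z):=\Bigl(\frac{q+1}{q}\,\pi_q z\Bigr)^{\frac q{q+1}},\qquad
 \pi_q:=\frac{2\pi}{q\sin(\pi/q)},\qquad\text{so that}\quad p^{1/q}p'=\pi_q .
\end{equation}
Summing over parcels, we expect the least value of $\av{\theta+L(|v|)}$ to be
\[
 D:=\fint_\Omega p(d(x))\ud x .
\]
Since time can be rescaled, the optimal values of $\av{\theta}$ and $\av{|v|^q}$
should then be
\[
 e_0:=\frac{q}{q+1}D\qquad\text{and}\qquad B:=\frac{q-1}{q+1}D .
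\]
The product $\av{\theta}\av{|v|^q}^{1/q}$ equals $\av{T}\av{|u|^q}^{1/q}$, so the
predicted constant in~\eqref{conj} is
\[
 C_*:=e_0B^{1/q}
 =\pi_q\Bigl(\frac{q-1}{q+1}\Bigr)^{1/q}
 \Bigl(\fint_\Omega d^{\frac q{q+1}}\Bigr)^{\frac{q+1}q}.
\]
Our main result confirms this prediction.

\begin{theorem}\label{thm}
For every bounded convex domain $\Omega\subset\R^n$, $n\ge2$, and every
$q\in(1,\infty)$,
\[
 \lim_{\Pe\to\infty}\Pe\cdot\Topt(\Pe)=C_* .
\]
The limit is the same if only time-periodic flows are allowed. Moreover
$\Pe\cdot\Tst(\Pe)$ stays bounded as $\Pe\to\infty$.
\end{theorem}

For $q=2$ and the unit disk, which is the setting of~\cite{MDTY,T}, the constant
is
\[
 C_*=\frac{\pi}{\sqrt3}\Bigl(\frac9{20}\Bigr)^{3/2}=0.5475\ldots
\]
The effective functional does not see the width of the streams. The cost of
changing that width appears in the \emph{excess} over $C_*/\Pe$.

\begin{theorem}\label{thm:excess}
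Let $n=2$. In each of the following cases there is $c>0$ such that the stated
inequality holds for all large $\Pe$.
\begin{enumerate}
\item[(a)] If $\Omega$ is the unit disk and $q=2$, then
$\Topt(\Pe)\ge C_*\Pe^{-1}+c\,\Pe^{-3/2}$.
\item[(b)] If $\Omega$ is any bounded convex domain and $q\ge2$, then
$\Tst(\Pe)\ge(C_*+c)\,\Pe^{-1}$.
\end{enumerate}
\end{theorem}

By part (b), the steady rolls of~\cite{MDTY} are not asymptotically optimal,
although their scaling is correct. The obstruction is akin to the topological
one that Kumar~\cite{K} described for steady planar flows between two walls.

Our last result allows sources that depend on space and time and change sign.

\begin{theorem}\label{thm:source}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and suppose that
$\av{f^2}<\infty$ and $\av{f}>0$. There is $c>0$, depending only on $\Omega$,
$\av{f}$ and $\av{f^2}$, such that every admissible $u$ satisfies
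\[
 \av{|\nabla T|^2}\ge\frac{c}{1+\av{|u|}} .
\]
\end{theorem}

Since $\av{|u|}\le\av{|u|^2}^{1/2}$, this matches the upper bound $C(f)/\Pe$
proved in~\cite{T} for the disk. For general $f$ we obtain only this scaling law,
not the existence of a limiting constant. We also do not determine the best
constant for steady flows, and we do not know whether the exponent $3/2$ in
Theorem~\ref{thm:excess} is sharp.

\section{The lower bound}\label{sec:lb}

From now on $X\lesssim Y$ means $X\le CY$. Unless indicated otherwise, constants
depend only on $\Omega$ and $q$. In this section we take $\kappa:=B^{1/q}/\Pe\le1$.
Then a competitor for $\Topt(\Pe)$ satisfies
\begin{equation}\label{budget}
 \av{L(|v|)}\le\frac B{q-1}=D-e_0,\qquad \Pe\av{T}=B^{1/q}\av{\theta}.
\end{equation}
So we must compare $\av{\theta}$ with $e_0$, and we may assume that
\begin{equation}\label{apriori}
 \kappa\av{|\nabla\theta|^2}=\av{\theta}\le e_0+1 .
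\end{equation}
By the maximum principle $0\le\theta\le t$, and by the energy estimate
$\|\theta(t)\|_{L^2}$ is bounded in time. We will test~\eqref{eq} with Lipschitz
functions of $x$ and $\theta$ that vanish on the wall, using the standard chain
rule for weak solutions. The resulting time derivatives contribute $o(1)$ to
$\av{\cdot}_\tau$ as $\tau\to\infty$.

The main test function comes from the effective problem. Think of a parcel on an
optimal excursion, at depth $z$ and with temperature $\theta$. In the next
statement $\Pi$ is its momentum, $\beta$ is the time left until it reaches the
wall, and $V$ is the remaining cost.

\begin{proposition}\label{prop}
There are functions $\Pi,\beta,V\in C^1((0,\infty)^2)$ of $(z,\theta)$ such that
\begin{equation}\label{HJ}
 V_z=-\Pi,\qquad V_\theta=\beta=p(z)+H(\Pi)-\theta,\qquad \beta_\theta<0 .
\end{equation}
For each $\eps>0$ there is $C_\eps$ such that, for
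$z\le\operatorname{diam}\Omega$ and $\theta\ge\eps$,
\begin{equation}\label{bounds}
 |\beta_z|+|\beta_\theta|\le C_\eps,\qquad |\beta|\le C_\eps z,\qquad
 |\Pi|+|V|\le C_\eps(1+\theta).
\end{equation}
If $q=2$, then in addition
\begin{equation}\label{fine}
 \frac{\beta_z^2}{|\beta_\theta|}\lesssim\frac1\theta+\frac{\sqrt\theta}{z}
 \ \text{ everywhere},\qquad
 |\beta_z|\lesssim\theta^{-1/2}\ \text{ where }\theta\ge2p(z).
\end{equation}
\end{proposition}

We postpone the proof to Section~\ref{sec:prop}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm}]
Fix $\eps\in(0,1)$, and evaluate $\Pi$, $\beta$, $V$ and their derivatives at
$(d(x),\theta(x,t)+\eps)$. By~\eqref{bounds} we have $\beta\in H^1_0(\Omega)$.
Testing~\eqref{eq} with $\beta$ gives
\[
 \frac{\mathrm d}{\mathrm dt}\int_\Omega V
 =\int_\Omega\bigl(\beta-\beta\,v\cdot\nabla\theta
 -\kappa\beta_\theta|\nabla\theta|^2-\kappa\beta_z\nabla d\cdot\nabla\theta\bigr).
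\]
Since $\int v\cdot\nabla[V(d,\theta+\eps)]=0$, we may replace
$\beta\,v\cdot\nabla\theta$ by $\Pi\,v\cdot\nabla d$. Let
\[
 Y:=L(|v|)+H(\Pi)-\Pi\,v\cdot\nabla d .
\]
Young's inequality and $|\nabla d|=1$ show that $Y\ge0$. Using~\eqref{HJ} and
averaging, we obtain
\begin{equation}\label{identity}
 \av{\theta+L(|v|)}_\tau-D
 =\av{Y+\kappa|\beta_\theta||\nabla\theta|^2}_\tau
 -\eps-\kappa\av{\beta_z\nabla d\cdot\nabla\theta}_\tau+o(1).
\end{equation}
With \eqref{budget}, \eqref{apriori} and~\eqref{bounds} this yields, for a new
constant $C_\eps$,
\begin{equation}\label{excess}
 0\le\av{Y+\kappa|\beta_\theta||\nabla\theta|^2}
 \le\av{\theta}-e_0+\eps+C_\eps\sqrt\kappa .
\end{equation}
We take the infimum over flows, let $\kappa\to0$, and then let $\eps\to0$. The
result is $\liminf\Pe\cdot\Topt(\Pe)\ge B^{1/q}e_0=C_*$.
\end{proof}

According to~\eqref{excess}, a nearly optimal flow moves along the normals to the
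wall and dissipates little in the interior. It must nevertheless carry heat. The
next lemma records this in terms of
\[
 \mathcal E_\eps:=\kappa\av{|\beta_\theta(d,\theta+\eps)|\,|\nabla\theta|^2}.
\]

\begin{lemma}\label{lm:flux}
There are $\chi\in C_c^\infty(\Omega)$ and a smooth bounded function $\gamma$,
depending only on $\Omega$ and $q$, such that \eqref{budget}
and~\eqref{apriori} imply, for all $\eps\in(0,1)$,
\[
 \av{-\gamma(\theta)\,v\cdot\nabla\chi}\ge\tfrac12-C(\mathcal E_\eps+\kappa),
 \qquad
 \kappa\av{|\nabla\chi|^2|\nabla\gamma(\theta)|^2}\lesssim\mathcal E_\eps .
\]
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth on $\overline\Omega$ and zero on $\partial\Omega$. Let
$\gamma$ be smooth on $[0,\infty)$ and eventually constant, with $\gamma(0)=0$.
Testing~\eqref{eq} with $\chi\gamma'(\theta)$ gives
\begin{equation}\label{renorm}
 \av{\chi\gamma'(\theta)}_\tau
 =\av{-\gamma(\theta)(v\cdot\nabla\chi+\kappa\Delta\chi)
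 +\kappa\chi\gamma''(\theta)|\nabla\theta|^2}_\tau+o(1).
\end{equation}
First take $\gamma$ concave, with $\gamma'=1$ on $[0,s]$ and $\gamma'=0$ on
$[2s,\infty)$. Then $0\le\gamma\le2s$, so
\begin{equation}\label{cold}
 \av{\chi\one_{\{\theta\le s\}}}\le C_\chi\, s\qquad\text{for all }s>0 .
\end{equation}
Now fix a nonnegative $\chi\in C_c^\infty(\Omega)$ with $\fint\chi=1$.
By~\eqref{cold} and~\eqref{apriori} there is $s>0$, depending only on $\Omega$ and
$q$, such that $\av{\chi\one_{\{s\le\theta\le1/s\}}}_\tau\ge\frac12$ for large
$\tau$. Choose a new $\gamma$ whose derivative is nonnegative, has compact support
in $(0,\infty)$, and equals $1$ on $[s,1/s]$. The left side of~\eqref{renorm} is
then at least $\frac12$. On the compact set
$d(\operatorname{supp}\chi)\times(\operatorname{supp}\gamma'+[0,1])$ we have
$|\beta_\theta|\gtrsim1$. Both assertions follow.
\end{proof}

In the plane we can write $v=\nabla^\perp\psi$ with $\psi=0$ on $\partial\Omega$.
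For rolls of unit speed, the size of $\psi$ is their width.
Lemma~\ref{lm:flux} says, roughly, that narrow rolls dissipate too much. To prove
Theorem~\ref{thm:excess} we show that wide rolls are hard to terminate at the
wall.

\begin{proof}[Proof of Theorem~\ref{thm:excess}(a)]
We first improve the error in~\eqref{excess}. Let $\eps:=\kappa^{3/5}$, and define
$z_0$ by $2p(z_0)=\eps$, so that $z_0$ is of order $\kappa^{9/10}$. On
$\{d\le z_0\}$ we use the second bound in~\eqref{fine} and~\eqref{apriori}:
\[
 \kappa\av{\one_{\{d\le z_0\}}|\beta_z||\nabla\theta|}
 \lesssim\kappa^{1/2}\eps^{-1/2}z_0^{1/2}\lesssim\kappa^{13/20}.
\]
On $\{d>z_0\}$ the first bound in~\eqref{fine} gives
\[
 \kappa|\beta_z||\nabla\theta|\le\frac\kappa2|\beta_\theta||\nabla\theta|^2
 +\frac{C\kappa}{\theta+\eps}+C\kappa\frac{\sqrt{\theta+\eps}}{d}.
\]
By the Cauchy--Schwarz inequality, the last term contributes at most
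$C\kappa z_0^{-1/2}\lesssim\kappa^{11/20}$. For the middle term we
apply~\eqref{cold} with $\chi=1-|x|^2$. Treating the set $\{\chi\le\sqrt s\}$
separately, we get $\av{\one_{\{\theta\le s\}}}\lesssim\sqrt s$. A dyadic sum over
$s\in[\eps,2]$ then gives
$\kappa\av{(\theta+\eps)^{-1}}\lesssim\kappa\eps^{-1/2}=\kappa^{7/10}$.
Hence~\eqref{identity} implies
\begin{equation}\label{excess2}
 e:=\av{Y+\tfrac\kappa2|\beta_\theta||\nabla\theta|^2}
 \le\av{\theta}-e_0+C\kappa^{11/20}.
\end{equation}

For $q=2$ we have $Y=|v-\frac12\Pi\nabla d|^2$. This is at least the square of the
azimuthal velocity, which is $|\partial_r\psi|^2$. Poincar\'e's inequality along
the radii gives $\av{\psi^2}\lesssim e$. Integrating by parts and using
Lemma~\ref{lm:flux}, we find
\[
 \tfrac12-C(e+\kappa)\le\av{|\psi|\,|\nabla\chi|\,|\nabla\gamma(\theta)|}
 \lesssim\sqrt e\,\sqrt{e/\kappa}.
\]
Thus $e\gtrsim\sqrt\kappa$ for small $\kappa$. By~\eqref{excess2} we get
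$\av{\theta}-e_0\gtrsim\sqrt\kappa$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}(b)]
If the claim fails, there are $\kappa\to0$ and steady flows
satisfying~\eqref{budget} with $\limsup\av{\theta}\le e_0$. Then~\eqref{excess}
gives $\limsup\mathcal E_\eps\le\eps$ for each $\eps\in(0,1)$.

Since $\psi$ does not depend on time and $v\cdot\nabla|\psi|=0$, we can
test~\eqref{eq} with $|\psi|$. Using~\eqref{apriori} and $q\ge2$, we obtain
\[
 \fint_\Omega|\psi|\le\kappa\av{|\nabla\theta||v|}\lesssim\sqrt\kappa .
\]
Let $\psi_K$ be the truncation of $\psi$ at the levels $\pm K\sqrt\kappa$. It
differs from $\psi$ on a set of measure at most $C/K$, so
$\int|v-\nabla^\perp\psi_K|\lesssim K^{-1/2}$. We replace $v$ by
$\nabla^\perp\psi_K$ in Lemma~\ref{lm:flux} and integrate by parts:
\[
 \tfrac12-C(\mathcal E_\eps+\kappa)
 \le CK^{-1/2}+K\sqrt\kappa\av{|\nabla\chi||\nabla\gamma(\theta)|}
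 \le CK^{-1/2}+CK\mathcal E_\eps^{1/2}.
\]
Letting $\kappa\to0$, then $\eps\to0$, and then $K\to\infty$, we reach a
contradiction.
\end{proof}

For general sources we use a cruder test function of the same kind.

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and
$\av{f^2}\fint(1-\chi)^2\le\av{f}^2/4$. For $s>0$ let $\gamma(T):=s\tanh(T/s)$.
Then $|\gamma|\le s$, $|\gamma'|\le1$, $|\gamma''|\le1/s$ and $\gamma'(0)=1$. The
function $1-(1-\chi)\gamma'(T)$ belongs to $H^1_0(\Omega)$, and
testing~\eqref{eqT} with it gives
\begin{multline*}
 \frac{\mathrm d}{\mathrm dt}\int_\Omega\bigl(T-(1-\chi)\gamma(T)\bigr)
 =\int_\Omega f\bigl(1-(1-\chi)\gamma'(T)\bigr)\\
 +\int_\Omega\gamma(T)(u\cdot\nabla\chi+\Delta\chi)
 +\int_\Omega(1-\chi)\gamma''(T)|\nabla T|^2 .
\end{multline*}
The energy estimate gives $\|T(\tau)\|_{L^2}^2=O(\tau)$, so the left side has
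zero long-time average. Therefore
\[
 \tfrac12\av{f}\le C_\chi\,s\,\bigl(1+\av{|u|}\bigr)+s^{-1}\av{|\nabla T|^2}.
\]
Minimizing over $s$ completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

The extremals of $F_0$ are the orbits of the Hamiltonian $P:=p(z)+H(\xi)$. We
write down the time $\alpha(z,\xi)$ that such an orbit has spent away from the
wall, and then solve $\alpha=\theta$ for $\xi$. Throughout we write $w=H'(\xi)$,
so that $P=p(z)+|w|^q$.

For $z>0$ and $\xi\in\R$ define
\[
 \alpha(z,\xi):=\frac P2-\frac1{\pi_q}\int_0^\xi\bigl(P-H(s)\bigr)^{1/q}\ud s .
\]
Since $P-H(s)\ge p(z)>0$ in the integral, $\alpha$ is of class $C^1$. The operator
$w\partial_z-p'\partial_\xi$ annihilates $P$. Together with~\eqref{pressure} and
the evenness of $H$, this gives
\begin{equation}\label{age}
 w\,\alpha_z-p'(z)\,\alpha_\xi=1,\qquad \alpha(z,\xi)+\alpha(z,-\xi)=P .
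\end{equation}
Let $\xi>0$, and let $z\to0$ with $P$ fixed. The substitution $\sigma=H(s)$ shows
that the integral defining $\alpha$ tends to
\[
 \int_0^P(P-\sigma)^{1/q}\sigma^{-1/q}\ud\sigma
 =P\,\Gamma(1+\tfrac1q)\Gamma(1-\tfrac1q)=\frac{\pi_qP}2 .
\]
Hence $\alpha\to0$. By~\eqref{age}, the derivative of $\alpha$ in $z$ at fixed $P$
is $1/w$. Setting
\[
 I(z,P):=\int_0^z\bigl(P-p(s)\bigr)^{-1/q}\ud s\le\frac z{|w|},\qquad
 \mu:=-\partial_PI>0,
\]
we conclude that
\begin{equation}\label{branches}
\begin{aligned}
 \alpha&=I, & \alpha_\xi&=-w\mu &&\text{for }\xi>0,\\
 \alpha&=P-I,\quad & \alpha_\xi&=w(1+\mu)\quad &&\text{for }\xi<0 .
\end{aligned}
\end{equation}
At $\xi=0$ we have $\alpha=p/2$ and $\alpha_\xi=-p^{1/q}/\pi_q$. So
$\alpha_\xi<0$ everywhere. Moreover $\alpha\to0$ as $\xi\to+\infty$, while
$P/2\le\alpha\le P$ for $\xi\le0$. Therefore the equation $\alpha(z,\xi)=\theta$
has a unique solution $\xi=\Pi(z,\theta)$, and $\Pi$ is of class $C^1$ on
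$(0,\infty)^2$.

Define $\beta:=p(z)+H(\Pi)-\theta$. We have $\Pi_\theta=1/\alpha_\xi$ and
$\Pi_z=-\alpha_z/\alpha_\xi$, so~\eqref{age} gives
\[
 \beta_z=-\frac1{\alpha_\xi}=-\Pi_\theta,\qquad
 \beta_\theta=\frac w{\alpha_\xi}-1 .
\]
Thus $\beta_\theta$ equals $-1-1/\mu$, $-1$ or $-\mu/(1+\mu)$ according as $\xi$
is positive, zero or negative. In all cases $\beta_\theta<0$.

Suppose that $\theta\ge2p(z)$. Then $\xi<0$, and $P/2\le\theta\le P$ gives
$\theta/2\le|w|^q\le2\theta$. From~\eqref{branches} we get
\[
 |\beta_z|\le|w|^{-1}\lesssim\theta^{-1/q},\qquad|\beta_\theta|\le1,\qquad
 0\le\beta=I\lesssim z\theta^{-1/q},\qquad|\Pi|\lesssim\theta^{1/q'} .
\]
The rest of the region in~\eqref{bounds}, where $\eps\le\theta\le2p(z)$, is a
compact subset of $(0,\infty)^2$. This proves the bounds on $\beta$ and $\Pi$
in~\eqref{bounds}, and the second bound in~\eqref{fine}. The function
$V(z,\theta):=-\int_0^z\Pi(s,\theta)\ud s$ satisfies
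$V_\theta=\int_0^z\beta_z=\beta$. This completes the proof of \eqref{HJ}
and~\eqref{bounds}.

Finally let $q=2$. We claim that
\[
 N:=\frac{|\beta_\theta|}{\beta_z^2}=|\alpha_\xi|\,|w-\alpha_\xi|
 \gtrsim\frac z{\sqrt P}.
\]
If $w^2\ge p$, this follows from $N=w^2\mu(1+\mu)$, $w^2\ge P/2$ and
$\mu\ge\frac12zP^{-3/2}$. If $w^2\le p$, it follows by compactness: both sides are
continuous and positive, and both are multiplied by $s^2$ under
$(z,\xi)\mapsto(s^3z,s\xi)$. It remains to bound $\sqrt P/z$. If $w\ge\sqrt p$,
then $\theta\le z/w\lesssim z/\sqrt P$. If $w\le\sqrt p$, then $P\lesssim\theta$.
(We saw this for $w\le0$, and for $0\le w\le\sqrt p$ it follows from the same
scaling.) Hence $1/N\lesssim1/\theta+\sqrt\theta/z$, which is the first bound
in~\eqref{fine}. \qed

\section{The upper bound}\label{sec:ub}

It suffices to prove the following. For every large $M$ and all sufficiently
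small $\kappa$, there is a time-periodic admissible $v$ for which the solution
of~\eqref{eq} satisfies
\begin{equation}\label{goal}
 \av{\theta}\le e_0+CM^{-1/(2q)},\qquad\av{|v|^q}\le B+CM^{-1/2}.
\end{equation}
Indeed, we then take $\kappa=(B+CM^{-1/2})^{1/q}/\Pe$, let $\Pe\to\infty$, and let
$M\to\infty$.

We say that a function \emph{evolves freely} if it solves~\eqref{eq} without the
source term and vanishes on the wall. Free evolution preserves order and does not
increase the $L^1$, $L^2$ or $L^\infty$ norm. We use coordinates
$(y,z)\in\R^{n-1}\times\R$. For a function $\psi(y_1,z)$, the field
$\nabla^\perp\psi$ has components $-\partial_z\psi$ along $y_1$ and
$\partial_{y_1}\psi$ along $z$, and no others. We arrive at the construction in
two attempts.

\bigskip
\noindent{\sc First attempt: a single wavenumber.}
The optimal excursions fit together to form convection rolls. Let $S$ be the
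generalized sine function (see e.g.~\cite{L}). On $[0,\pi_q/2]$ it is the inverse
of $s\mapsto\int_0^s(1-\sigma^q)^{-1/q}\ud\sigma$, and it is extended to an odd
function with $S(\cdot+\pi_q)=-S$. For $q=2$ it is the usual sine. Both $S$ and
$|S'|^{q-2}S'$ are of class $C^1$, and
\begin{equation}\label{sine}
 |S|^q+|S'|^q=1,\qquad\bigl(|S'|^{q-2}S'\bigr)'=-(q-1)|S|^{q-2}S .
\end{equation}
Multiplying the second identity by $S$ and integrating, we see that $|S'|^q$ has
mean $(q-1)/q$.

Consider a box $\mathcal B=(0,l)^{n-1}\times(0,h)$, and a width $\ell$ such that
$l/(2\pi_q\ell)$ is an integer. Define
\begin{equation}\label{rolls}
 W(z):=\bigl(p(h)-p(z)\bigr)^{1/q},\qquad
 \psi:=\ell\,W(z)S(y_1/\ell),\qquad w:=W(z)S'(y_1/\ell).
\end{equation}
Then $w$ is the vertical component of $\nabla^\perp\psi$. The function $\xi=L'(w)$
is of class $C^1$ in $\mathcal B$, and~\eqref{sine} gives
$\nabla^\perp\psi\cdot\nabla\xi=(W^q)'=-p'$. So by~\eqref{age} the positive $C^1$
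function $\theta_*:=\alpha(z,\xi)$ satisfies
\begin{equation}\label{transport}
 \nabla^\perp\psi\cdot\nabla\theta_*=1 .
\end{equation}
We have $\int_0^hW^q=\int_0^hzp'=\frac q{q+1}\int_0^hp$. A shift of $y_1$ by
$\pi_q\ell$ reverses the sign of $\xi$, so~\eqref{age} also gives
$\int_{\mathcal B}\theta_*=\frac12\int_{\mathcal B}(p+|w|^q)$. Therefore
\begin{equation}\label{boxes}
 \int_{\mathcal B}|w|^q=\frac{q-1}{q+1}\int_{\mathcal B}p(z),\qquad
 \int_{\mathcal B}\theta_*=\frac q{q+1}\int_{\mathcal B}p(z).
\end{equation}
These are the values we want, and we will use these rolls in the interior.

At the wall, however, they fail. Diffusion between neighboring streams is
negligible only if $\ell^2\gg\kappa$. To release its heat, a stream must turn
around within a distance of order $\kappa$ from the wall. This requires a
tangential speed $\ell/\kappa$ and costs $\kappa(\ell/\kappa)^q$, which is large
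when $q\ge2$.

\bigskip
\noindent{\sc Second attempt: a sliding mask.}
We cool the fluid near the wall with a separate flow, whose wavenumber depends on
the depth. Rolls of speed $z^{-a}$ carry heat across the depth $z$ in a time
$z^{1+a}$. Their preferred wavenumber is the one for which diffusion across a roll
takes the same time. A small exponent $a>0$ keeps both the $L^q$ norm and the
total thermal resistance bounded.

Much as in~\cite{BK}, we track this wavenumber with a smooth mask on a sparse set
of frequencies. The squares of the mask sum to one, which fixes the mean heat
flux. The beats between modes are absorbed by taking an antiderivative in $y_1$.
We can afford dyadic frequencies, so the delicate cancellation of slow beats
in~\cite{BK} is not needed. The resulting flow is close to the branching flows of
Doering and Tobasco~\cite{DT}, and the function $\eta$ below plays the part of the
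test functions in~\cite{DT,T}. We need pointwise bounds on it, because we will use
it as a multiplier for arbitrary initial data.

Let $Q:=(0,1)^n$ and
\[
 a:=\frac1{2q},\qquad\zeta:=z(1-z),\qquad g(z):=\zeta^{a-1}\ge1,\qquad
 J(z):=-\int_z^1g .
\]

\begin{lemma}\label{lm:mask}
For $0<\nu\le\frac14$ there are smooth functions $\Psi,\eta,G$ of $(y_1,z)$,
vanishing near $z=0$ and $z=1$, with the following properties. The field
$b:=\nabla^\perp\Psi$ is tangent to $\partial Q$, and
$\int_Q|b|^q\lesssim1$. Moreover
\begin{equation}\label{decomp}
 b\,\eta=Je_z+\nabla^\perp G+R,
\end{equation}
where
\begin{equation}\label{pointwise}
 |\eta|\lesssim1,\qquad\nu|\nabla\eta|+|\partial_zG|+|R|\lesssim\sqrt{\nu g}.
\end{equation}
\end{lemma}

\begin{proof}
The preferred wavenumber is $\lambda(z):=\nu^{-1/2}\zeta^{-(1+a)/2}\ge2$. With
$\lambda_*:=\nu^{-1/(1-a)}$ we have
\begin{equation}\label{aspect}
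 \frac1{\lambda\zeta}=\sqrt{\nu g}
 =\Bigl(\frac\lambda{\lambda_*}\Bigr)^{\frac{1-a}{1+a}} .
\end{equation}
Fix a mask $m\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}m^2(j-s)=1$ for all
$s$. Put $m_j(z):=m(j-\log_2\lambda(z))$ and $k_j:=2^j\pi$. Summing over the
integers $j\ge1$ with $2^j\le\lambda_*$, define
\[
 \Psi:=\zeta^{-a}\sum_jm_j\frac{\sin(k_jy_1)}{k_j},\qquad
 \eta:=2J\zeta^{a}\sum_jm_j\cos(k_jy_1).
\]
The function $\Psi$ vanishes for $y_1=0,1$ and near $z=0,1$, so $b$ is tangent to
$\partial Q$. At each $z$ at most two modes are active, and their frequencies are
comparable to $\lambda$. Also $|J|\lesssim1$ and $|J'|+|m_j'|\lesssim1/\zeta$.

Where one of the retained modes is active we have $\lambda\le2\lambda_*$, so
$1/(\lambda\zeta)\lesssim1$ by~\eqref{aspect}. It follows that
\[
 |b|\lesssim\zeta^{-a},\qquad|\eta|\lesssim\zeta^a,\qquad
 \nu|\nabla\eta|\lesssim\nu\zeta^a\lambda=\sqrt{\nu g},\qquad
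 |\eta\,\partial_z\Psi|\lesssim\frac1{\lambda\zeta}.
\]
The first of these gives the $L^q$ bound, since $aq=\frac12$.

The vertical flux is $\eta\,\partial_{y_1}\Psi=J\sum_jm_j^2+F$. Here $F$ is a sum
of cosines with coefficients $Jm_im_j$ and frequencies $k_i+k_j$ or, for $i\ne j$,
$|k_i-k_j|$. All these frequencies are comparable to $\lambda$. Hence
$G:=\int_0^{y_1}F$ satisfies $|\partial_zG|\lesssim1/(\lambda\zeta)$.
Now~\eqref{decomp} holds with
\[
 R=(\partial_zG-\eta\,\partial_z\Psi)\,e_{y_1}+J\Bigl(\sum_jm_j^2-1\Bigr)e_z .
\]
The first component is bounded by $C\sqrt{\nu g}$ because of~\eqref{aspect}. The
second is bounded, and it vanishes unless $\lambda\ge\lambda_*/2$, in which case
$\sqrt{\nu g}\gtrsim1$.
\end{proof}

We now transplant this flow to $\Omega$. We may assume that $0\in\Omega$. Let
$\Phi:[-1,1]^n\to\overline\Omega$ be the bijection that acts as a dilation on each
ray from the origin. It is bi-Lipschitz because $\Omega$ is convex. For $\delta$
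the reciprocal of a large integer, define the wall layer
$\Lambda:=\Omega\setminus(1-\delta)\overline\Omega$. There is
$c_0=c_0(\Omega)>0$ such that
\[
 \{d\le c_0\delta\}\subset\Lambda,\qquad|\Lambda|\lesssim\delta .
\]

\begin{lemma}\label{lm:clean}
\textup{(a)} Let $U\ge1$. For small $\kappa$ there is a steady admissible $v$ with
$\int_\Omega|v|^q\lesssim U^q$, such that every free evolution satisfies
$\|\theta(t)\|_{L^2}\lesssim e^{-cUt}\|\theta(0)\|_{L^2}$.

\textup{(b)} Let $\eps\in(0,1)$, $t_1>0$ and $U:=\delta/(\eps^2t_1)$. For small
$\kappa$ there are a time $t_*\in(0,t_1]$ and a steady admissible $v$, vanishing
outside $\Lambda$, with $\int_\Omega|v|^q\lesssim\delta U^q$ and the following
property. For every fixed $\theta_0$ with $0\le\theta_0\le1$, the free evolution
of $\theta_0$ satisfies
\[
 \limsup_{\kappa\to0}
 \bigl\|\theta(t_*)-\theta_0\one_{\Omega\setminus\Lambda}\bigr\|_{L^1}
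 \lesssim\eps\delta .
\]
\end{lemma}

\begin{proof}
Let $Q'\subset[-1,1]^n$ be a cube of side $\rho$ with a face on the boundary.
Identify it with $Q$ by a similarity that sends this face to $\{z=0\}$. On $Q'$
take the field $Ub$, where $b$ is given by Lemma~\ref{lm:mask} with
$\nu=\kappa/(U\rho)$. Define $v$ on $\Phi(Q')$ by
$v\circ\Phi=U\,D\Phi\,b/|\det D\Phi|$. A change of variables shows that $v$,
extended by zero, is admissible, and that $\int|v|^q\lesssim\rho^nU^q$.

Let $\theta$ evolve freely under a flow that equals $v$ on $\Phi(Q')$. In the
coordinates of $Q$, and with the time variable $s=Ut/\rho$, it solves
\[
 \varrho\,\partial_s\theta+b\cdot\nabla\theta
 =\nu\operatorname{div}(A\nabla\theta),
\]
where the scalar $\varrho$ and the matrix $A$ are bounded and independent of time.
Let $\chi=\chi(y)$ be Lipschitz with $0\le\chi\le1$, and suppose that $\chi\theta$
vanishes on the lateral faces of $Q$. Testing with $2\chi^2\eta\theta$ gives
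\[
 \frac{\mathrm d}{\mathrm ds}\int_Q\varrho\chi^2\eta\theta^2
 +\int_Q\chi^2\eta\,b\cdot\nabla(\theta^2)
 +2\nu\int_QA\nabla\theta\cdot\nabla(\chi^2\eta\theta)=0 .
\]
We insert~\eqref{decomp} in the second integral. Since $J'=g$, $J(1)=0$, and
$\theta=0$ at $z=0$, that integral equals
\[
 -\int_Qg\chi^2\theta^2+\int_Q\theta^2\,\partial_zG\,\partial_{y_1}(\chi^2)
 +\int_Q\chi^2R\cdot\nabla(\theta^2).
\]
The first term is finite, because $g$ is integrable and $\theta\in H^1(Q)$.
By~\eqref{pointwise} and Young's inequality we obtain
\[
 \frac12\int_Qg\chi^2\theta^2
 \le\frac{\mathrm d}{\mathrm ds}\int_Q\varrho\chi^2\eta\theta^2
 +C\nu\int_Q\bigl(|\nabla\theta|^2+|\nabla\chi|^2\theta^2\bigr).
\]
In the original variables, with all space integrals taken over $\Phi(Q')$, this
gives
\begin{equation}\label{multiplier}
 \frac U\rho\int_0^t\!\!\int\chi^2\theta^2
 \lesssim\int\bigl(\theta(0)^2+\theta(t)^2\bigr)
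 +\kappa\int_0^t\!\!\int\bigl(|\nabla\theta|^2+|\nabla\chi|^2\theta^2\bigr).
\end{equation}

To prove (a), take $Q'=[-1,1]^n$ and $\chi=1$. By the energy identity, the right
side of~\eqref{multiplier} is at most $C\|\theta(0)\|_{L^2}^2$. Hence
$Ut\|\theta(t)\|_{L^2}^2\lesssim\|\theta(0)\|_{L^2}^2$. The norm is therefore
halved in a time $C/U$, and iteration gives (a).

To prove (b), tile $\Phi^{-1}(\Lambda)$ by cubes of side $\delta$, and use the
flow above in each of them. In each cube let $\chi$ vanish on the lateral faces
and equal $1$ except on a fraction $\eps$ of the cube. First let $\theta$ be the
free evolution of $\one_\Lambda$. Summing~\eqref{multiplier} over the cubes gives
$\frac U\delta\int_0^{t_1}\int_\Lambda\chi^2\theta^2\lesssim\delta$ for small
$\kappa$. So there is $t_*\in(0,t_1]$ with
$\int_\Lambda\chi^2\theta(t_*)^2\lesssim\eps^2\delta$. Since $0\le\theta\le1$, it
follows that $\int_\Lambda\theta(t_*)\lesssim\eps\delta$.

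For $\phi\in C_c^\infty((1-\delta)\Omega)$ we have
$\frac{\mathrm d}{\mathrm dt}\int\phi\theta=\kappa\int\theta\Delta\phi=O(\kappa)$.
Hence $\int_{\Omega\setminus\Lambda}\theta(t_*)\to0$. By comparison, the free
evolution of $\theta_0\one_\Lambda$ has $L^1$ norm at most $C\eps\delta+o(1)$ at
time $t_*$. Finally, each such $\phi$ is a steady solution up to the source
$-\kappa\Delta\phi$, so its free evolution stays within $O(\kappa)$ of $\phi$ in
$L^1$ for $t\le t_1$. By density and the $L^1$ contraction, the free evolution of
$\theta_0\one_{\Omega\setminus\Lambda}$ stays within $o(1)$ of its initial value.
\end{proof}

Part (a) with $U=1$ and Duhamel's formula give steady flows with
$\av{\theta}+\av{|v|^q}\lesssim1$ for all small $\kappa$. This proves the last
assertion of Theorem~\ref{thm}.

\bigskip
We can now combine the two flows. The rolls run for a short time, then the wall
layer is cooled for a much shorter time, and this cycle is repeated. Once in a
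long while we cool all of $\Omega$, so that heat cannot build up in the small
regions that the rolls miss.

\begin{proof}[Proof of~\eqref{goal}]
Given a large $M$, let $W_0:=p(\operatorname{diam}\Omega)^{1/q}$ and
\[
 \delta:=\frac1{\lceil M^{8q}\rceil},\qquad z_1:=\frac{c_0\delta}{12},\qquad
 t_0:=\frac{c_0\delta}{4W_0},\qquad N:=\Bigl\lfloor\frac M{t_0}\Bigr\rfloor .
\]
Below, $o(1)$ refers to the limit $\kappa\to0$ with all other parameters fixed.

\smallskip
\emph{Step 1: the boxes.}
Choose a convex polytope $\mathcal P\subset\Omega$ whose interior contains
$\{d\ge c_0\delta/2\}$. Up to a null set, $\mathcal P$ is the disjoint union of the
cells on which a given facet is strictly the nearest. Let $z$ be the distance to
the hyperplane of that facet. The cell is then of the form $\{0<z<h(y)\}$, where
$y$ ranges over the interior of the facet and $h$ is continuous. So there are
finitely many disjoint boxes $\mathcal B\subset\mathcal P$, each standing on a
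facet, that cover $\Omega$ up to a set of measure $C\delta$. In each of them
\begin{equation}\label{depth}
 z\le d\le z+c_0\delta/2 .
\end{equation}

\smallskip
\emph{Step 2: the rolls.}
In each box we close up the streamlines of~\eqref{rolls}. For a small $s_0>0$ let
$Z(s):=(|s|-s_0)_+\operatorname{sign}s$, and define
\[
 v_{\rm roll}:=\nabla^\perp\Bigl[\ell\,
 Z\bigl(\min\{z/z_1,1\}\,W(z)S(y_1/\ell)\bigr)\Bigr].
\]
The function in brackets is Lipschitz, and it vanishes near the faces $z=0,h$ and
$y_1=0,l$. So $v_{\rm roll}$, extended by zero outside the boxes, is admissible. It
equals $\nabla^\perp\psi$ where $z>z_1$ and $|WS|>s_0$. Its vertical component is
at most $|w|\le W_0$ in modulus, and its horizontal component is $O(\ell)$.

Let $\varphi$ be a Lipschitz function of $WS$ and $y_2,\dots,y_{n-1}$ with values
in $[0,1]$. We require that $\varphi=1$ where $|WS|\le2s_0$, and near the faces on
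which one of $y_2,\dots,y_{n-1}$ is constant. If $s_0$ is small, we can arrange
that $|\{\varphi>0\}|\le\delta|\mathcal B|$ for every choice of $\ell$. We then
choose $\ell$ in each box so small that, by~\eqref{boxes} and~\eqref{depth},
\begin{equation}\label{rollcost}
 \fint_\Omega|v_{\rm roll}|^q\le B+\frac1M .
\end{equation}

\smallskip
\emph{Step 3: the schedule.}
A \emph{cycle} consists of $v_{\rm roll}$ for a time $t_0$, followed by the flow
of Lemma~\ref{lm:clean}(b) for the time $t_*$. In that lemma we take $\eps=M^{-3}$
and $t_1=t_0/M^2$, so that $U\lesssim M^8$ and $\delta U^q\lesssim1$. A
\emph{period} consists of $N$ cycles, followed by the flow of
Lemma~\ref{lm:clean}(a) with $U=M^{1/(2q)}$ for a unit time.

A period lasts at least $M$, and the cooling of the layer occupies at most $1/M$
of that time. The last stage costs $C\sqrt M$. Together with~\eqref{rollcost},
this proves the second inequality in~\eqref{goal}.

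\smallskip
\emph{Step 4: a supersolution.}
Let $\tilde\theta$ be the solution that vanishes at the start of a period and has
its source switched on only while the rolls run. Let $\omega$ be smooth and
nonincreasing, with $\omega=1$ on $(-\infty,2z_1]$ and $\omega=0$ on
$[3z_1,\infty)$. For $0\le k<N$ and $0\le t\le t_0$ define
\[
 \Theta_k(x,t):=\min\bigl\{kt_0+t,\ \theta_*+M\varphi+M\omega(z-W_0t)\bigr\}
\]
in the boxes, and $\Theta_k:=kt_0+t$ elsewhere.

The first entry is at most $M$. So the second entry can be the smaller one only
where $\varphi<1$ and $z>2z_1$. This set is relatively compact in the box, and
$v_{\rm roll}=\nabla^\perp\psi$ on it. Hence $\Theta_k$ is nonnegative and
Lipschitz. On the same set we have~\eqref{transport},
$v_{\rm roll}\cdot\nabla\varphi=0$, and $(w-W_0)\omega'\ge0$. Therefore
\[
 \partial_t\Theta_k+v_{\rm roll}\cdot\nabla\Theta_k\ge1
 \qquad\text{almost everywhere.}
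\]
If $\theta$ solves~\eqref{eq} with $v=v_{\rm roll}$, testing with
$(\theta-\Theta_k)_+$ gives
\begin{equation}\label{compare}
 \frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega(\theta-\Theta_k)_+^2
 \le-\kappa\int_\Omega\nabla\theta\cdot\nabla(\theta-\Theta_k)_+
 \le\frac\kappa4\int_\Omega|\nabla\Theta_k|^2=o(1).
\end{equation}

We now follow the error $\int(\tilde\theta-\Theta_k)_+$ through the $k$th cycle,
with $t$ measured from the start of the cycle. For two solutions of the same
equation, the integral of the positive part of their difference does not
increase. Comparing $\tilde\theta$ with the solution that starts from
$\Theta_k(\cdot,0)$, we see from~\eqref{compare} that the error grows by $o(1)$
while the rolls run.

Since $3z_1+W_0t_0=c_0\delta/2$, \eqref{depth} shows that the term with $\omega$
vanishes outside $\Lambda$. Hence $\Theta_k(\cdot,t_0)=\Theta_{k+1}(\cdot,0)$
outside $\Lambda$. By Lemma~\ref{lm:clean}(b) with
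$\theta_0=\Theta_k(\cdot,t_0)/M$, the cooling of the layer and the passage from
$k$ to $k+1$ increase the error by at most $CM\eps\delta+o(1)$. Over all $N$ cycles
the error therefore stays below $CNM\eps\delta+o(1)\lesssim1/M$.

By~\eqref{boxes} and~\eqref{depth} we have $\fint_\Omega\Theta_k\le e_0+CM\delta$.
The integral of $\tilde\theta$ does not increase while its source is off. Thus,
for small $\kappa$,
\begin{equation}\label{mainpart}
 \fint_\Omega\tilde\theta\le e_0+\frac CM\qquad\text{throughout the period.}
\end{equation}

\smallskip
\emph{Step 5: the remaining heat.}
Let $x_j$ be the $L^2$ norm of the true solution $\theta$ at the start of the
$j$th period, so that $x_0=0$. With $U=M^{1/(2q)}$, Lemma~\ref{lm:clean}(a) and
Duhamel's formula give
\[
 x_{j+1}\le Ce^{-cU}(x_j+M)+C/U .
\]
For large $M$ it follows that $x_j\lesssim M^{-1/(2q)}$ for all $j$.

Within a period, $\theta-\tilde\theta$ is a sum of three terms. The first is the
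free evolution of the data at the start of the period, and its mean is at most
$CM^{-1/(2q)}$. The second is the heat supplied while the layer is being cooled,
and it is at most $1/M$ pointwise. The third is the heat supplied during the last
stage. It is at most $1$, and it is present for at most a fraction $1/M$ of the
period. Together with~\eqref{mainpart}, this proves the first inequality
in~\eqref{goal}, and with it Theorem~\ref{thm}.
\end{proof}

In~\cite{MDTY,T} the budget is imposed as an equality. This does not affect the
limit in Theorem~\ref{thm}. Any surplus can be spent at the start of each period
in an additional stage of duration $1/M$, which adds at most $C/M$ to $x_j$.

\end{document}
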